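\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\PHP}{\mathit{PHP}}\newcommand{\Sign}{\mathit{Sign}}
\newcommand{\Term}{\mathit{Term}}\newcommand{\poly}{\mathrm{poly}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\cc}[1]{\mathbf{#1}}

\title{The Complexity of the Polyhedron-Hitting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Polyhedron-Hitting Problem asks whether the orbit of a point under a rational matrix meets a given polyhedron. Chonev, Ouaknine and Worrell placed it in $\cc{PSPACE}$ when the target has dimension at most two or the ambient space has dimension three, and asked for lower bounds or better upper bounds. We supply both, and they match up to polynomial advice: the problem is $\cc{NP}$-hard already for a rectangle in the plane, and it lies in $\cc{NP}/\poly$ throughout their range. For one-dimensional targets it lies in $\cc{coRP}$ in each fixed ambient dimension. The main new tool is that the sign of a sum of a fixed number of powers of algebraic numbers, with exponents in binary, is computed by circuits of polynomial size. We also show that the Positivity Problem for linear recurrences is $\cc{coNP}$-hard at order six.
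\end{abstract}

\section{Introduction}

Iterating a matrix $A\in\Q^{m\times m}$ on a vector $x$ produces the \textbf{orbit} $x,Ax,A^2x,\dots$, and one would like to know whether this sequence ever enters a prescribed set. For a single point, Kannan and Lipton~\cite{KL} gave a polynomial-time algorithm. For a linear subspace of dimension at most three, Chonev, Ouaknine and Worrell~\cite{COW16} obtained the bound $\cc{NP}^{\cc{RP}}$.

The same authors studied polyhedral targets in~\cite{COW15}. The resulting \textbf{Polyhedron-Hitting Problem} is the halting problem for a linear loop with a given initial state and a conjunction of linear inequalities as exit condition. Writing $k$ for the dimension of the target, their main theorem places the problem in $\cc{PSPACE}$ if $k\le2$ or $m=k=3$. They showed that all other pairs $(m,k)$ are hard for Skolem's Problem or for open questions in Diophantine approximation, and they left the complexity of the decidable cases open.

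In this paper we show that those cases are $\cc{NP}$-hard as soon as $k\ge2$, and that all of them lie in $\cc{NP}/\poly$. So for $k\geq2$ they have polynomial-size circuits if and only if $\cc{NP}$ does. By Yap's theorem~\cite{Yap}, none of them is $\cc{PSPACE}$-hard, or even $\cc{coNP}$-hard, unless the polynomial hierarchy collapses. Figure~\ref{fig} lists the results.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Status in \cite{COW15} & New lower bound & New upper bound\\ \hline
$k=0$ & $\cc P$ & & \\ \hline
$k=1$ & $\cc{PSPACE}$ & & $\cc{coRP}$\\ \hline
$k=2$ & $\cc{PSPACE}$ & $\cc{NP}$-hard & $\cc{NP}/\poly$\\ \hline
$k=m=3$ & $\cc{PSPACE}$ & $\cc{NP}$-hard & $\cc{NP}/\poly$\\ \hline
$k=3<m$ & Skolem-hard & $\cc{NP}$-hard & reduces to Skolem\\ \hline
$k\ge4$ & Diophantine-hard & $\cc{NP}$-hard & \\ \hline
\end{tabular}
\caption{The problem for a $k$-dimensional target in a fixed ambient dimension $m$. The bound for $k=2$ also holds when $m$ is part of the input.}
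\label{fig}
\end{figure}

The hardness is a consequence of allowing inequalities. Bacik, Ouaknine and Worrell~\cite{BOW} showed that, in fixed dimension, hitting a \emph{hyperplane} within a binary time bound is in $\cc{coRP}$; see also~\cite{BV} for subspaces. Earlier hardness proofs, such as~\cite{BP}, let the dimension grow. For the Positivity Problem, Ouaknine and Worrell~\cite{OW} asked for any lower bound at bounded order, and Corollary~\ref{cor:pos} provides one. Our reduction uses the theorem of Manders and Adleman~\cite{MA} on quadratic congruences.

The obstacle to an upper bound near $\cc{NP}$ is checking a guessed hitting time $n$, because $A^nx$ may have exponentially many digits. Baker's theorem yields the sign of a sum of two powers in polynomial time. Galby, Ouaknine and Worrell~\cite{GOW} use it to decide signs in the powers of $2\times2$ matrices, and of $3\times3$ matrices written in unary. For three powers with binary data no adequate lower bound is known, and Koiran~\cite{Koi} asked whether the sign of a trinomial at a rational point can be found in polynomial time. We obtain polynomial-size circuits for any fixed number of powers, without proving a lower bound. The inputs on which numerical evaluation could fail lie on a few algebraic hypersurfaces, and we recurse on these. The hypersurfaces come from the interpolation method of Bombieri, Pila and Wilkie~\cite{BoPi,PW}, in the polynomial form due to Binyamini, Novikov and Zak~\cite{BNZ}. Algebraic points near a definable set were studied by Habegger~\cite{Hab}.

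Very recent preprints announce the decidability of Skolem's Problem~\cite{Sk1,Sk2} and of Positivity for simple recurrences~\cite{Sk2,HJ}. We know of no complexity bound that follows from them, and our theorems do not use them. Combined with Proposition~\ref{prop:three}, the first of these results makes the problem decidable for all $k\le3$.

We do \emph{not} prove membership in $\cc{NP}$. Proposition~\ref{prop:term} shows that in the plane this is equivalent to a question about a single term of the orbit. Removing the advice is the main problem left open.

\section{Polyhedron-Hitting Problem}

An instance consists of $A\in\Q^{m\times m}$, $x\in\Q^m$ and a polyhedron $P$ defined by non-strict rational inequalities, all written in binary. A \emph{witness} is an integer $n\ge0$ with $A^nx\in P$, and the question is whether one exists. As in~\cite{COW15}, $\PHP(m,k)$ is the restriction to ambient dimension $m$ and targets whose affine hull has dimension $k$.

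We write $\poly$ for a quantity bounded by a polynomial in the input size, and call a quantity \emph{exponential} if it is at most $2^{\poly}$. An algebraic number is \emph{small} if its degree and logarithmic height are $\poly$. Appendix~\ref{app:prelim} states the results that we quote.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
If $k\le2$ or $m=k=3$, then $\PHP(m,k)$ is in $\cc{NP}/\poly$ and in $\cc{NP}^{\cc{PosSLP}}$. For $k\le 2$ this remains true when $m$ is part of the input. For each fixed $m$, $\PHP(m,1)$ is in $\cc{coRP}$.
\end{theorem}

Here $\cc{PosSLP}$ is the problem of deciding whether an integer given by an arithmetic circuit is positive. It lies in the counting hierarchy~\cite{ABKM}, hence in $\cc{PSPACE}$.

We reduce to the \textbf{Sign Problem} $\Sign_t$: given algebraic numbers $c_1,\dots,c_t,\lambda_1,\dots,\lambda_t$ and positive integers $n_1,\dots,n_t$ in binary, decide whether
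\[ \re\bigl(c_1\lambda_1^{n_1}+\dots+c_t\lambda_t^{n_t}\bigr)\ge0 .\]
Put $y_n=(A^nx,1)\in\Q^{m+1}$. The inequalities of $P$ become rational linear forms $f_i$ such that $n$ is a witness if and only if $f_i(y_n)\ge0$ for all $i$. Let $V$ be the span of $P\times\{1\}$. It has dimension $k+1$, it can be computed by linear programming, and it contains $y_n$ for every witness $n$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Indices $n<m$ are checked directly. By Theorem~\ref{thm:witness}, a positive instance has an exponential witness, so we may guess $n$. Repeated squaring gives arithmetic circuits for the numbers $f_i(y_n)$, with denominators cleared. This proves the bound $\cc{NP}^{\cc{PosSLP}}$.

For the bound $\cc{NP}/\poly$, first test whether $y_n\in V$. This asks whether certain arithmetic circuits vanish, which is in $\cc{coRP}$~\cite{Sch} and therefore in $\cc P/\poly$. If $y_n\in V$, Lemma~\ref{lem:short} turns each condition $f_i(y_n)\ge0$ into an instance of $\Sign_4$, which is in $\cc P/\poly$ by Theorem~\ref{thm:sign}. The $\cc{coRP}$ bound is proved in Section~\ref{sec:onethree}.
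\end{proof}

\subsection{Hardness results}

\begin{theorem}\label{thm:hard}
$\PHP(m,k)$ is $\cc{NP}$-hard for all fixed $m\ge k\ge2$.
\end{theorem}

The following problem is $\cc{NP}$-complete~\cite{MA}: given integers $0\le a<b$ and $c\ge1$ in binary, is there an integer $p$ with $0\le p\le c$ and $p^2\equiv a\pmod b$? We call such a $p$ a \emph{solution}. Our orbit will be a tightly wound spiral in $\C$. Near the point $1$ its points form an almost exact grid in polar coordinates, and in these coordinates the line $\re z=1$ is almost a parabola.

\begin{lemma}\label{lem:spiral}
From $a,b,c$ one can compute in polynomial time $z_0,\lambda\in\Q(i)$ and a rational $\eta_0>0$ such that the numbers
\[ X_n=\frac{\im(z_0\lambda^n)}{\eta_0},\qquad E_n=\frac{2(\re(z_0\lambda^n)-1)}{\eta_0^2}\]
have the following properties.
\begin{enumerate}
\item[(i)] If there is a solution, then $|X_n|\le c+\frac14$ and $|E_n|\le\frac1{5c}$ for some $n\ge0$.
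\item[(ii)] If $|X_n|\le c+\frac12$ and $|E_n|\le\frac12$ for some $n\ge0$, then there is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a large absolute integer constant. Implied constants below are absolute and independent of $K$. Put
\[ q=Kbc^3,\quad \eta=2\pi/q,\quad N=4c^2q,\quad s_n=a+bn/q,\quad \zeta_n=\exp(\eta^2s_n/2+i\eta n).\]
The sequence $\zeta_n$ is geometric, with ratio of modulus at least $1+\eta^2/(2q)$. For $n\le N$ we have $s_n\le5bc^2$, and so $|\zeta_n|\le2$. Rounding $\zeta_0$ and the ratio to $O(\log q)$ bits therefore gives $z_0,\lambda\in\Q(i)$ such that $|\lambda|>1$ and $z_n=z_0\lambda^n$ satisfies $|z_n-\zeta_n|\le\eta^3$ for all $n\le N$. Choose $\eta_0$ with $|\eta_0/\eta-1|\le\eta$.

Write $n=qj+p$ with $-q/2<p\le q/2$. Then $\arg\zeta_n=\eta p$ and $s_n=a+bj+bp/q$. If $n\le N$ and $|p|\le4c$, Taylor expansion gives
\[ \im\zeta_n=\eta p+O(\eta^3bc^3),\qquad \re\zeta_n=1+\tfrac12\eta^2(s_n-p^2)+O(\eta^4b^2c^4).\]
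Hence $X_n-p$ and $E_n-(a+bj-p^2)$ are both $O(\eta bc^2)=O(1/(Kc))$. For $K$ large we obtain
\begin{equation}\label{eq:grid}
|X_n-p|\le\frac1{5c},\qquad |E_n-(a+bj-p^2)|\le\frac1{5c}.
\end{equation}

If $p$ is a solution, then $j=(p^2-a)/b$ is an integer in $[0,c^2]$. So $0\le qj+p\le N$, and (i) follows from~\eqref{eq:grid}.

Now let $n$ be as in (ii). Then
\[|z_n|^2\le(1+\eta_0^2/4)^2+(c+\tfrac12)^2\eta_0^2\le1+3c^2\eta^2,\]
whereas $|z_N|^2\ge1+4c^2\eta^2-O(\eta^3)>1+3c^2\eta^2$. As $|z_n|$ increases with $n$, we have $n<N$. Consequently $|\zeta_n-1|\le2c\eta$, which forces $|p|\le4c$. Now~\eqref{eq:grid} gives $|p|<c+1$ and $|a+bj-p^2|<1$. Both quantities are integers, so $|p|$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Multiplication by $\lambda$ is a rational linear map $A$ of the plane, and the inequalities in Lemma~\ref{lem:spiral}(ii) define a rational rectangle $P$. The orbit of $z_0$ meets $P$ exactly when there is a solution. For larger dimensions use the matrix $A\oplus I$, the point $(z_0,0)$ and the target $P\times[0,1]^{k-2}\times\{0\}^{m-k}$.
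\end{proof}

The \textbf{Positivity Problem} asks whether all terms of an integer linear recurrence sequence (LRS) are non-negative. An LRS is \emph{simple} if it has no repeated characteristic root.

\begin{corollary}\label{cor:pos}
For $6\le d\le9$, Positivity for simple LRS of order at most $d$ is $\cc{coNP}$-hard and lies in $\cc{coNP}/\poly$.
\end{corollary}

\begin{proof}
Let $u_n=X_n^2/(c+\frac12)^2+4E_n^2-1$. This rational sequence is a linear combination of the $n$-th powers of $1,\lambda,\bar\lambda,\lambda^2,\bar\lambda^2,|\lambda|^2$, so it is simple of order at most $6$. Multiplying by $\ell^{n+1}$ for a common denominator $\ell$ makes it integral. If $u_n<0$, then Lemma~\ref{lem:spiral}(ii) gives a solution. If there is a solution, then (i) gives $n$ with $u_n\le-\frac1{4c+2}+\frac4{25c^2}<0$.

For the upper bound, Ouaknine and Worrell~\cite[Section~3]{OW} reduce Positivity for simple LRS of order at most $9$, in polynomial time, to checking that there is no negative term below an exponential threshold. The sign of each term is an instance of $\Sign_9$.
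\end{proof}

\section{Short Witnesses}\label{sec:witness}

This section bounds the least witness and reduces the number of terms needed to check it. We follow the case analysis of~\cite{COW15}, and make its density argument quantitative.

\subsection{Coordinates}

Let $B=A\oplus(1)$, so that $y_{n+1}=By_n$. From now on $n\ge m$. Let $W$ be the span of these $y_n$, and let $\chi$ be the minimal polynomial of $B$ on $W$. Then $\deg\chi=\dim W\le m+1$ and $\chi(0)\ne0$. Also $\chi(1)=0$, because the last coordinate of $y_n$ is constant.

The map $f\mapsto(f(y_n))_{n\geq m}$ is a bijection from complex linear forms on $W$ to sequences satisfying the recurrence given by $\chi$. So for each root $\lambda$ of $\chi$ and each $j$ below its multiplicity there is a form $\varphi_{\lambda,j}$ with
\[\varphi_{\lambda,j}(y_n)=n^j\lambda^n,\]
and these forms are a basis of the dual of $W$. Each is found by solving a linear system over $\Q(\lambda)$.

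\begin{lemma}\label{lem:short}
Let $k\le3$. Given $n\ge m$ and $i$, one can compute in polynomial time algebraic numbers $c_\ell,\lambda_\ell$, for $1\le\ell\le t\le k+1$, such that $f_i(y_n)=\sum_\ell c_\ell\lambda_\ell^n$ provided that $y_n\in V$.
\end{lemma}

\begin{proof}
Let $t=\dim(V\cap W)$. Some $t$ of the forms $\varphi_{\lambda,j}$ restrict to a basis of the dual of $V\cap W$. Find them by trying all $t$-tuples, each time working in a field of degree at most $(m+1)^4$. Express the restriction of $f_i$ in this basis, and absorb the factors $n^j$ into the coefficients.
\end{proof}

Call two roots of $\chi$ \emph{equivalent} if their ratio is a root of unity. Let $L$ be twice the least common multiple of the orders of all such ratios. It is exponential, and it is bounded if $m$ is fixed.

Choose a representative $\mu$ for each class as follows. If the class is closed under complex conjugation, take the common modulus of its members. For the other classes take a member, choosing conjugate members in conjugate classes. In both cases $(\lambda/\mu)^L=1$ for every $\lambda$ in the class. Let $e_\mu$ be the largest multiplicity in the class, and put $R=\sum_\mu e_\mu$.

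For a rational form $f$ of polynomial size write $f(y_n)=\sum c_{\lambda,j}n^j\lambda^n$. The coefficients have polynomial height by Cramer's rule, and by uniqueness $\sigma(c_{\lambda,j})=c_{\sigma(\lambda),j}$ for every automorphism $\sigma$ of $\overline\Q$. On a residue class $n\equiv r\pmod L$ this becomes
\begin{equation}\label{eq:class}
f(y_n)=\sum_\mu\sum_{j<e_\mu}b_{\mu,j}\,n^j\mu^n,\qquad b_{\mu,j}=\sum_{\lambda\text{ in the class of }\mu}c_{\lambda,j}(\lambda/\mu)^r .
\end{equation}
An automorphism fixing $\mu$ permutes the class, so $b_{\mu,j}\in\Q(\mu)$. Roots of unity have height zero, so $b_{\mu,j}$ is small. Moreover $b_{\bar\mu,j}=\overline{b_{\mu,j}}$.

The $R$ functions $n^j\mu^n$ are linearly independent on the residue class, and each is a linear form in $y_n$ there. Hence
\begin{equation}\label{eq:span}
\dim\operatorname{span}\{y_n:n\ge m,\ n\equiv r\bmod L\}=R.
\end{equation}

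\subsection{Bounding the least witness}

\begin{theorem}\label{thm:witness}
If $R\le4$ or $k\le2$, then every positive instance has an exponential witness. In particular this holds when $m\le3$.
\end{theorem}

\begin{proof}
Suppose first that $R\ge5$ and $k\le2$. The space $V\cap W$ has a basis $p_1(B)y_m,\dots,p_d(B)y_m$ with $d\le3$, where the $p_\ell$ are rational polynomials of polynomial size. Since $y_m$ is a cyclic vector of $W$, we have $y_n\in V$ exactly when $B^{n-m}$ lies in the span of the $p_\ell(B)$, as operators on $W$. By Theorem~\ref{thm:cow} all such $n$ are exponential.

Now let $R\le4$, and fix a residue class containing a witness. One representative is $1$. So there is at most one pair $\lambda,\bar\lambda$ of non-real representatives, and $e_\lambda=1$. By~\eqref{eq:class},
\[ f_i(y_n)=2\re(a_i\lambda^n)+g_i(n),\]
where $g_i$ is a sum of terms $bn^j\rho^n$ with $\rho>0$, $j\le3$, and $b,\rho$ real and small. If there is no non-real pair, the first summand is absent. In what follows $N_0$ is an exponential threshold, which we enlarge as needed.

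Distinct small numbers differ by at least $2^{-\poly}$. Suppose that the first summand is absent or zero, or that $g_i$ has a term growing faster than $|\lambda|^n$. Then the leading term of $g_i$, if there is one, outweighs all the rest for $n\ge N_0$. So $f_i(y_n)$ has constant sign there. Call every other index $i$ \emph{oscillating}.

For oscillating $i$ put $z=\lambda/|\lambda|$, which is small and is not a root of unity. Then
\[ \bigl|f_i(y_n)/|\lambda|^n-q_i(z^n)\bigr|\le2^{\poly}n^3e^{-\varepsilon n},\qquad\varepsilon\ge2^{-\poly},\]
where $q_i(w)=2\re(a_iw)+b_i$ for a small real number $b_i$. On the unit circle,
\begin{equation}\label{eq:factor}
q_i(w)=a_iw^{-1}(w-\xi_i)(w-\xi_i')
\end{equation}
with $\xi_i,\xi_i'$ small and non-zero. An equality $z^n=\xi_i$ implies $n\,h(z)=h(\xi_i)$, which is impossible for $n\ge N_0$. The same holds for $\xi_i'$. Theorem~\ref{thm:baker} now gives $|q_i(z^n)|\ge n^{-\poly}$, and this exceeds the error term for $n\ge N_0$. In that range, therefore, $f_i(y_n)\ge0$ if and only if $q_i(z^n)>0$.

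We may assume that the class contains a witness beyond $N_0$, as otherwise we are done. Then every non-oscillating inequality holds on the class from $N_0$ onwards. Let $n_0$ be the first member of the class with $n_0\geq N_0$. If no index oscillates, $n_0$ is a witness.

Otherwise, the set of points of the unit circle at which all the $q_i$ are positive is open and non-empty. Its boundary points are among the $\xi_i,\xi_i'$, so it contains an open arc of length $\delta\ge2^{-\poly}$. By the pigeonhole principle there is $1\le q\le2\pi/\delta+1$ such that $\theta=|\arg z^{Lq}|<\delta$. Theorem~\ref{thm:baker} gives $\theta\ge(Lq)^{-\poly}\ge2^{-\poly}$. The points $z^{n_0+Lqj}$ move round the circle in steps of $\theta$, so one with $j\le2\pi/\theta+1$ lies in the arc. Its exponent is an exponential witness.
\end{proof}

\subsection{One- and three-dimensional targets}\label{sec:onethree}

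Suppose that $R\ge k+2$, and fix $r$ with $m\le r<m+L$. By~\eqref{eq:span}, any basis of the rational forms vanishing on $V$ contains a form $g$ for which
\begin{equation}\label{eq:u}
u_j=g(y_{r+Lj})
\end{equation}
is not identically zero. This LRS is \emph{non-degenerate}: no ratio of two distinct characteristic roots $\mu^L$ is a root of unity. Every witness of the form $r+Lj$ has $u_j=0$.

\begin{proof}[Proof that $\PHP(m,1)\in\cc{coRP}$]
As $m$ is fixed, $L$ is bounded and we can treat each $r$ in turn. By Theorem~\ref{thm:witness} it suffices to search up to an exponential bound.

If $R\le2$, then by~\eqref{eq:class} each $f_i(y_n)$ has the form $a+bn$ or $a+b\rho^n$ with $\rho>0$. It is thus monotone along the residue class. Binary search, using Lemma~\ref{lem:two} for the signs, finds the interval of the class on which it is non-negative. We intersect these intervals.

If $R\ge3$, Theorem~\ref{thm:bow} applied to~\eqref{eq:u} lists polynomially many candidates $n$. For each of them, test $y_n\in V$ by the randomised zero test, with error much smaller than the reciprocal of the number of candidates. Also evaluate the signs of the two-term sums from Lemma~\ref{lem:short}, using Lemma~\ref{lem:two}. Accept if some candidate passes both tests. A witness always passes. A non-witness can pass only if the zero test errs.
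\end{proof}

\textbf{Skolem's Problem} asks whether a given LRS has a zero term. The next statement is a converse to the Skolem-hardness shown in~\cite{COW15}.

\begin{proposition}\label{prop:three}
For targets of dimension $3$, in any ambient dimension, the Polyhedron-Hitting Problem is Turing reducible to Skolem's Problem.
\end{proposition}

\begin{proof}
If $R\le4$, use Theorem~\ref{thm:witness}. Otherwise each sequence~\eqref{eq:u} has finitely many zeros, by the Skolem--Mahler--Lech theorem. List them by repeatedly asking whether the remaining tail has a zero, and test each one.
\end{proof}

Under a hypothesis of $abc$ type, Proposition~\ref{prop:abc} improves the rows $k=1$ and $k=3<m$ of Figure~\ref{fig} to $\cc P$ and $\cc{NP}/\poly$ respectively.

\section{Sign Problem}\label{sec:sign}

\begin{theorem}\label{thm:sign}
For every fixed $t$, $\Sign_t$ is in $\cc P/\poly$.
\end{theorem}

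The degrees of the algebraic numbers are unrestricted. The theorem covers the sign of a polynomial with $t$ monomials at a rational point, and the sign of an entry of $M^n$ for a $t\times t$ matrix $M$. We deduce it from a general statement about definable sets.

\subsection{Short formulas for definable sets}

We work with the classes $\Omega_{F,D}$ of restricted sub-Pfaffian sets of format $F$ and degree $D$; see Theorem~\ref{thm:bnz}. An \emph{$H$-point} is a point $x\in\R^s$ with $[\Q(x):\Q]\le H$ all of whose coordinates have logarithmic height at most $H$. A \emph{formula} is a Boolean combination of sign conditions on integer polynomials, written densely with binary coefficients.

\begin{theorem}\label{thm:formula}
Fix $F$. For every $X\subseteq[0,1]^s$ in $\Omega_{F,D}$ and every integer $H\ge2$, there is a formula of length polynomial in $D$ and $H$ that holds at an $H$-point $x$ if and only if $x\in X$.
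\end{theorem}

The proof needs the following version of the interpolation step of~\cite{BNZ}. We require the polynomials to be small on the whole set, and not just to vanish at its algebraic points. The proof is in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:aux}
Fix $F$. Let $Z\subseteq[0,1]^s$ be in $\Omega_{F,D}$, with $s\ge1$ and $\dim Z<s$, and let $H\ge2$ be an integer. There are non-zero $Q_1,\dots,Q_J\in\Z[x_1,\dots,x_s]$ and a rational $\eta>0$, of total length polynomial in $D$ and $H$, such that
\begin{enumerate}
\item[(i)] at every point of $Z$, some $Q_j$ satisfies $|Q_j|<\eta$;
\item[(ii)] at every $H$-point, each $Q_j$ either vanishes or satisfies $|Q_j|\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We use induction on $s$, for all $F$ at once. The case $s=0$ is trivial. In this proof, ``bounded'' means bounded in terms of $F$, and ``polynomial'' refers to $D$ and $H$.

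The boundary $Z$ of $X$ has dimension less than $s$, bounded format and polynomial degree. Apply Lemma~\ref{lem:aux} to it, and let
\[U=\{x\in\R^s:|Q_j(x)|\ge\eta\text{ for all }j\}.\]
By (i), $U$ does not meet $Z$. By (ii), every $H$-point outside $U$ is a zero of some $Q_j$.

\textbf{Points of $U$.} Use Theorem~\ref{thm:cad} to partition $\R^s$ into connected cells on which all $Q_j\pm\eta$ have constant sign. Let $\Psi_0$ be the disjunction of the formulas of those cells that are contained in $X$. Then $\Psi_0$ implies membership in $X$. Conversely, let $x\in X\cap U$. The cell of $x$ lies in $U$, so it is a connected set that meets $X$ and avoids its boundary. It is therefore contained in $X$, and $\Psi_0(x)$ holds.

\textbf{Zeros of the $Q_j$.} Let $G$ be a partial derivative, of any order $\ge0$, of some $Q_j$, and let $1\le i\le s$. A \emph{sheet} is a non-empty set $S$ obtained by prescribing the signs of all of $G,\partial_iG,\partial_i^2G,\dots$ in such a way that $G=0$ and $\partial_iG\ne0$. There are polynomially many choices of $G$ and $i$, and hence polynomially many sheets by Theorem~\ref{thm:cad}. Each sheet has a formula of polynomial length, bounded format and polynomial degree.

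Every zero $x$ of $Q_j$ lies in a sheet. Indeed, take a derivative of $Q_j$ of least order that does not vanish at $x$, and write it as $\partial_iG$.

By Thom's lemma, a sheet $S$ meets each line parallel to the $i$-th axis in a connected set. That set has at most one point, because $G=0$ and $\partial_iG\ne0$ on it. So the projection $\pi_S$ that forgets the $i$-th coordinate is injective on $S$.

The set $X_S=\pi_S(X\cap S)\subseteq[0,1]^{s-1}$ has bounded format and polynomial degree. By induction it has a formula $\Psi_S$ of polynomial length that is correct at $H$-points. If $x\in S$ is an $H$-point, then $\pi_S(x)$ is one too, and injectivity gives
\[x\in X\iff\pi_S(x)\in X_S\iff\Psi_S(\pi_S(x)).\]
The required formula is $\Psi_0(x)\vee\bigvee_S\bigl(x\in S\wedge\Psi_S(\pi_S(x))\bigr)$.
\end{proof}

\subsection{Circuits for the Sign Problem}

The function $n\mapsto\lambda^n$ oscillates, so it is not definable with bounded degree. We avoid this by supplying the number of completed turns as an extra coordinate.

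\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We may assume that every $\lambda_\ell\ne0$. For $M>0$, let $X_M\subseteq\C^t\times\C^t\times\R^t\times\R^t=\R^{6t}$ be the set of $(c,\lambda,\nu,w)$ for which there exist real numbers $\rho_\ell,\theta_\ell,\psi_\ell$ satisfying
\begin{gather*}
|\rho_\ell|,|\nu_\ell\rho_\ell|\le M,\qquad|\theta_\ell|,|\psi_\ell|\le8,\qquad
\lambda_\ell=e^{\rho_\ell+i\theta_\ell},\qquad\psi_\ell=\nu_\ell\theta_\ell-2\pi w_\ell,\\
\re\sum_\ell c_\ell\,e^{\nu_\ell\rho_\ell+i\psi_\ell}\ge0 .
\end{gather*}
By Theorem~\ref{thm:bnz}(a,b), its format and degree are bounded in terms of $t$, independently of $M$. (This way of handling an unbounded exponential is taken from~\cite{BNZ}.)

Fix an input length. Choose $M$ larger than all the numbers $n_\ell\bigl|\log|\lambda_\ell|\bigr|$ that occur in instances of this length. Given an instance, approximate an argument $\theta_\ell\in[-4,4]$ of each $\lambda_\ell$ to within $1/n_\ell$. From this compute an integer $w_\ell$ with $|n_\ell\theta_\ell-2\pi w_\ell|\le8$.

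Then $(c,\lambda,n,w)\in X_M$ if and only if the instance is positive. Indeed, the auxiliary variables can be chosen to meet the conditions in the first line. For every such choice $e^{n_\ell\rho_\ell+i\psi_\ell}=\lambda_\ell^{n_\ell}$, since $n_\ell$ and $w_\ell$ are integers.

All the points $(c,\lambda,n,w)$ so obtained lie in a cube of side $2^{\poly}$ with integer vertices. Intersect $X_M$ with this cube, and map the cube affinely onto $[0,1]^{6t}$. As $t$ is fixed, the images of our points are $H$-points for some $H=\poly$. The advice is the formula given by Theorem~\ref{thm:formula}, which can be evaluated at these points in polynomial time.
\end{proof}

\subsection{Removing the advice}

Let $\Term$ be the problem of deciding whether $v^TA^nx\ge c$, given $A\in\Q^{2\times2}$, $v,x\in\Q^2$, $c\in\Q$ and $n$ in binary. We do not know whether it is in $\cc{NP}$.

\begin{proposition}\label{prop:term}
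$\PHP(2,2)$ is in $\cc{NP}$ if and only if $\Term$ is in $\cc{NP}$.
\end{proposition}

\begin{proof}
The ``if'' direction follows from Theorem~\ref{thm:witness}. For the converse we reduce $\Term$ to $\PHP(2,2)$, assuming $n\ge2$.

Lemma~\ref{lem:two} decides the instance unless $v^TA^nx-c=c_1\alpha^n+c_2\beta^n-c$, with distinct eigenvalues $\alpha,\beta$ and all three terms non-zero. Suppose that $|\alpha|=|\beta|=1$. Then either the eigenvalues are $\pm1$, which is trivial, or the expression factors as in~\eqref{eq:factor} and the lemma applies to each factor. So assume that $|\alpha|\ne1$.

Let $M$ be the largest modulus of the three terms. By Lemma~\ref{lem:two} there is $p=\poly$ such that the sum of the largest term and any other is zero or has modulus at least $2^{-p}M$. Approximating logarithms, we can certify either that some term has modulus below $2^{-p-1}M$, or that all have modulus above $2^{-p-2}M$.

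In the first case we can compute the sign. It is that of the real part of the sum of the other two terms or, if this sum vanishes, that of the remaining term.

In the second case $|\alpha|^n$ and $|\beta|^n$ lie between $2^{-\poly}$ and $2^{\poly}$. So $A^nx$ can be approximated to polynomially many bits. The coordinate of $A^{n'}x$ along the $\alpha$-eigenvector has modulus proportional to $|\alpha|^{n'}$. Hence every orbit point with $n'\ne n$ is at distance at least $2^{-\poly}$ from $A^nx$. Compute a rational square that contains $A^nx$ in its interior and contains no other orbit point, and intersect it with $\{y:v^Ty\ge c\}$. If the intersection is not two-dimensional, the answer is no. Otherwise it is the target of an equivalent instance of $\PHP(2,2)$.
\end{proof}

\appendix
\section{Preliminaries}\label{app:prelim}

\subsection{Algebraic numbers}

An algebraic number is given by its minimal polynomial and an isolating disc. Arithmetic and sign tests in a field generated by boundedly many such numbers take polynomial time~\cite{Coh,BPR}. So does approximating the numbers and their logarithms to polynomially many bits.

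We write $h$ for the absolute logarithmic Weil height and use the following facts~\cite{Wal}.
\begin{itemize}
\item $h(\alpha^n)=|n|h(\alpha)$, $h(\alpha\beta)\le h(\alpha)+h(\beta)$, and $h(\alpha_1+\dots+\alpha_t)\le\log t+\sum h(\alpha_i)$.
\item If $Q$ is an integer polynomial of degree at most $d$ in each variable, then $h(Q(x))\le\log\|Q\|_1+d\sum h(x_i)$.
\item (Liouville) If $\alpha\neq0$, then $\bigl|\log|\alpha|\bigr|\le\deg(\alpha)h(\alpha)$.
\item (Dobrowolski) If $\alpha\ne0$ is not a root of unity, then $1/h(\alpha)$ is bounded by a polynomial in $\deg\alpha$.
\end{itemize}
A root of unity of degree $d$ has order at most $2d^2$. The next theorem is the bound of Baker and W\"ustholz applied to a linear form in $\log\alpha$, $\log\xi$ and $\log(-1)$.

\begin{theorem}[\cite{BW}]\label{thm:baker}
There is an absolute constant $C$ with the following property. If $\alpha,\xi$ are non-zero algebraic numbers of degree and height at most $S\geq 2$, and $n\ge2$ satisfies $\alpha^n\ne\xi$, then $|\alpha^n/\xi-1|\ge n^{-S^C}$.
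\end{theorem}

\subsection{Linear recurrence sequences}

The following theorem is proved in~\cite{COW16}, and is stated in this form in the appendix of~\cite{COW15} on the Extended Orbit Problem.

\begin{theorem}\label{thm:cow}
Let $B$ be an invertible rational matrix and let $p_1,\dots,p_d\in\Q[x]$, where $d\le3$. Define $R$ from the minimal polynomial of $B$ as in Section~\ref{sec:witness}. If $R\ge d+1$, then every $n\geq0$ with $B^n\in\operatorname{span}\{p_1(B),\dots,p_d(B)\}$ is at most exponential in the size of $B,p_1,\dots,p_d$.
\end{theorem}

The next theorem is the deterministic phase of the algorithm in~\cite[Section~3]{BOW}. It extends from integer to rational LRS by scaling.

\begin{theorem}\label{thm:bow}
Fix $d$. Given a non-zero non-degenerate LRS $u$ of order at most $d$, and $N$ in binary, one can compute in polynomial time a list of integers that contains every $j\le N$ with $u_j=0$.
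\end{theorem}

\subsection{Semialgebraic and Pfaffian sets}

Thom's lemma says that prescribing the signs of a real univariate polynomial and of all its derivatives defines a connected, possibly empty, set. We also use cylindrical algebraic decomposition. See~\cite{BPR} for both.

\begin{theorem}\label{thm:cad}
Fix $s$. For integer polynomials in $s$ variables of total length $S$, there is a partition of $\R^s$ into $S^{O(1)}$ connected sets, each defined by a formula of length $S^{O(1)}$, on each of which all the polynomials have constant sign.
\end{theorem}

The restricted sub-Pfaffian sets form an o-minimal expansion of the real field. In particular the boundary of such a subset of $\R^s$ has dimension less than $s$. Binyamini and Vorobjov~\cite{BiVo} filter these sets by increasing classes $\Omega_{F,D}$, where the format $F$ bounds the ambient dimension. We need only the properties below. They are found in~\cite{BNZ}: (a) in Sections 2 and 3, (b) in the proof of Corollary~1, and (c) in Lemma~2 (arXiv numbering).

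\begin{theorem}\label{thm:bnz}
\begin{enumerate}
\item[(a)] The zero set of a real polynomial of degree $D$ in $s$ variables is in $\Omega_{s,D}$. Complement, projection and product with $\R$ map $\Omega_{F,D}$ into $\Omega_{F+1,D}$. Any finite union or intersection of sets $X_j\in\Omega_{F,D_j}$ is in $\Omega_{F+1,\sum D_j}$.
\item[(b)] The graph of $\exp$ on $[-M,M]$ has format and degree bounded independently of $M$. The graphs of $\sin$ and $\cos$ on $[-8,8]$, being restricted sub-Pfaffian, lie in some fixed $\Omega_{F,D}$.
\item[(c)] Fix $F$. Let $Z\subseteq[0,1]^s$ be in $\Omega_{F,D}$ and have dimension $e$. Let $r\ge1$ and $0<\varepsilon<1$. There are $C^r$ maps $\phi:(0,1)^e\to Z$, polynomially many in $D$, $r$ and $|\log\varepsilon|$, whose partial derivatives of order at most $r$ are bounded by $1$, and such that every point of $Z$ is within $\ell_\infty$-distance $\varepsilon$ of one of their images.
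\end{enumerate}
\end{theorem}

\section{Technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
Implied constants depend only on $s$. Let $\kappa$ be a large even integer depending only on $s$, and put
\[ d=\kappa^{s+1}H^{2s},\qquad\tau=Hd,\qquad r=\kappa H\tau,\qquad\eta=2^{-r/2}.\]
Let $\mathcal Q$ be the set of integer polynomials with degree less than $d$ in each variable and coefficients of absolute value at most $2^\tau$.

If $Q\in\mathcal Q$ and $x$ is an $H$-point, then $Q(x)$ has degree at most $H$ and height at most $\log(d^s2^\tau)+sdH=O(\tau)$. By Liouville's inequality, $Q(x)=0$ or $|Q(x)|\ge2^{-O(H\tau)}\ge\eta$. Thus (ii) holds for all of $\mathcal Q$.

For (i), apply Theorem~\ref{thm:bnz}(c) with this $r$ and $\varepsilon=2^{-r}$. After adding dummy variables, each map $\phi$ has domain $(0,1)^{s-1}$. Divide the domain into $O(1)$ cubes, each within $\ell_1$-distance $1/4$ of its centre. It suffices to find, for each $\phi$ and each cube, a non-zero $Q\in\mathcal Q$ with $|Q|<\eta$ at all points within distance $2^{-r}$ of the image of the cube.

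Let $y_0$ be the centre of the cube, and let $T(y)$ be the Taylor polynomial of $\phi(y_0+y)$ of degree $r-1$. On the cube,
\[\|\phi(y_0+y)-T(y)\|_\infty\le\|y\|_1^r\le4^{-r}.\]
On the complex unit polydisc each coordinate of $T$ has modulus at most $e^{s-1}$. So $|Q\circ T|\le2^{O(\tau)}$ there, for every $Q\in\mathcal Q$. Write $Q(T(y))=\sum_\alpha b_\alpha(Q)y^\alpha$. The $b_\alpha$ are real and linear in $Q$, and Cauchy's estimate gives $|b_\alpha(Q)|\le2^{O(\tau)}$.

The vector $(b_\alpha(Q))_{|\alpha|<r}$ has at most $r^{s-1}$ entries. Its range is covered by boxes of side $2^{-r}$, of which we need at most
\[\bigl(2^{O(\tau)+r}\bigr)^{r^{s-1}}\le2^{2r^s}=2^{2d^{s+1}/\kappa}.\]
More than $2^{\tau d^s}=2^{Hd^{s+1}}$ members of $\mathcal Q$ have non-negative coefficients, so two of them fall in the same box. Their difference is a non-zero $Q\in\mathcal Q$ with $|b_\alpha(Q)|\le2^{-r}$ for all $|\alpha|<r$. Since $\sum_{|\alpha|=j}|y^\alpha|\le4^{-j}$ on the cube, we have there
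\[|Q(T(y))|\le2^{-r}\sum_{j<r}4^{-j}+2^{O(\tau)}\sum_{j\ge r}4^{-j}\le2^{O(\tau)-r}.\]
Finally, $Q$ is $2^{O(\tau)}$-Lipschitz on $[-1,2]^s$, and every point in question is within $2^{1-r}$ of some $T(y)$. At such points $|Q|\le2^{O(\tau)-r}<\eta$, provided that $\kappa$ is large.
\end{proof}

The following is a standard use of Baker's theorem; compare~\cite{GOW}.

\begin{lemma}\label{lem:two}
Let algebraic numbers $c_1,c_2,\lambda_1,\lambda_2$ and a binary integer $n\ge1$ be given. Put $\sigma=c_1\lambda_1^n+c_2\lambda_2^n$, and let $M$ be the larger modulus of the two terms. Then $\sigma=0$ or $|\sigma|\ge2^{-\poly}M$. In polynomial time one can decide whether $\sigma=0$ and, if not, approximate $\sigma/|\sigma|$ to polynomially many bits.
\end{lemma}

\begin{proof}
The cases where $n=1$ or a term vanishes are immediate. Otherwise the bound follows from Theorem~\ref{thm:baker} with $\alpha=\lambda_2/\lambda_1$ and $\xi=-c_1/c_2$, where the first term is the larger one. Approximations to $\log c_\ell+n\log\lambda_\ell$ give $\sigma/M$ to any polynomial number of bits. By the bound, this suffices.
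\end{proof}

The last statement is conditional, and nothing above depends on it. Its hypothesis is a weak form, for fields of bounded degree, of the $n$-conjecture of Browkin and Brzezi\'nski~\cite{BB}.

\begin{proposition}\label{prop:abc}
Assume that for all $t$ and $g$ there is a constant $C$ with the following property. Let $x_1,\dots,x_t$ be non-zero elements of a number field $K$ of degree at most $g$, whose sum vanishes although no proper non-empty subsum does. Then
\[h(x_i/x_j)\le C\Bigl(1+\log|\mathrm{disc}\,K|+\sum_{\mathfrak p}\log N\mathfrak p\Bigr)\]
for all $i,j$, where $\mathfrak p$ ranges over the primes at which some $x_\ell$ is not a unit.

Under this assumption, for each fixed $m$, $\PHP(m,1)$ is in $\cc P$ and $\PHP(m,3)$ is in $\cc{NP}/\poly$.
\end{proposition}

\begin{proof}
Write a non-zero sequence~\eqref{eq:u} as $u_j=\sum_\gamma P_\gamma(j)\gamma^j$. Its splitting field has bounded degree and exponential discriminant. Suppose that $u_j=0$ and that not all $P_\gamma(j)$ vanish. A minimal vanishing subsum of the non-zero terms involves two roots $\gamma\ne\gamma'$. The assumption gives $j\,h(\gamma/\gamma')\le\poly+O(\log(j+1))$, and so $j\le\poly$. The remaining zeros of $u$ are the common integer roots of the $P_\gamma$. Thus all zeros are exponential and can be computed in polynomial time.

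For $k=3$ this bounds the witnesses when $R\ge5$, and the proof of Theorem~\ref{thm:upper} applies unchanged. For $k=1$, apply it to each form in a basis of the forms vanishing on $V$. This replaces the randomised test in Section~\ref{sec:onethree} by a deterministic one.
\end{proof}

\end{document}
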